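\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\OV}{\mathrm{O}(V)}
\newcommand{\GLV}{\mathrm{GL}(V)}
\newcommand{\AffV}{\mathrm{Aff}(V)}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{A sharp and stable transversality theorem for semi-algebraic sets, with application to the second moment and cryo-EM}
\author{Claude}
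\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal that is measured only up to the action of a compact group can often be identified with the help of a semi-algebraic prior. Bendory, Dym, Edidin and Suresh proved that a generic linear translate of an $M$-dimensional prior meets each orbit at most once, up to sign, if the orbit space has dimension $K>2M$. For orthogonal translates they require $K>2M+2$ in general. Lipschitz stability was later obtained for the second moment and several special priors, under the condition $K>4M$ for sparse and neural network priors.

We strengthen these results in three ways. First, $K>2M$ already implies global Lipschitz stability, for every compact group and every semi-algebraic prior. Second, for orthogonal translates $K>2M+1$ suffices outside an explicit family of groups, and we find the exact thresholds for every representation of dimension at least five. Third, we prove a tail bound for the stability constant of a randomly rotated prior. For bounded algebraic complexity, the constant is independent of the dimension once $K-2M$ is a fixed fraction of it. In cryo-EM, this gives dimension-free stability of the second moment for structures that use any fixed fraction below $1/3$ of a random orthonormal basis.
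\end{abstract}

\section{Introduction}

\paragraph{Motivation: cryo-EM.}
In cryo-electron microscopy (cryo-EM), a molecule is reconstructed from very noisy projections taken in unknown directions. Low-order moments of the images are the cheapest statistics to estimate, so one would like to work with the second moment. When the directions are uniformly distributed, this moment fixes the structure only up to a product of orthogonal groups \cite{Kam,BE}, and a prior has to select one point of the orbit. Since the moment is always estimated with some error, it is not enough that this point be unique. It should depend on the data in a Lipschitz manner, ideally with a constant that does not deteriorate as the resolution grows.

\paragraph{Semi-algebraic sets.}
Our priors are semi-algebraic sets, that is, sets described by finitely many polynomial equations and inequalities and Boolean operations. Subspaces, sets of sparse vectors and images of ReLU networks are examples. We do not assume that a prior is closed, bounded or smooth. A prior is a \emph{cone} if it is invariant under multiplication by positive scalars.

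\paragraph{A stable transversality theorem.}
Let a compact group $H$ act orthogonally on $V$, and let $K$ be the codimension of its largest orbits. Let $\M$ be a prior of dimension $M$. The transversality theorem of Bendory, Dym, Edidin and Suresh \cite[Theorems 2.2 and 2.3]{BDES} concerns a generic linear or affine translate of $\M$. A generic point of the translate is determined by its orbit, up to sign, if $K>M$. Every point is so determined if $K>2M$. For orthogonal translates the conditions are $K>M+2$ and $K>2M+2$, and they improve by one if the orbits are connected.

We show that in all these statements uniqueness can be replaced by a global Lipschitz estimate at no cost in dimension (Theorems~\ref{thm:linear} and~\ref{thm:orth}). We also lower the orthogonal thresholds, and prove that the resulting bounds are optimal for each individual representation of dimension at least five (Theorem~\ref{thm:sharp}). Finally, we estimate the Lipschitz constant (Theorem~\ref{thm:tail}).

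\paragraph{Applications.}
Section~\ref{sec:moment} treats recovery from the second moment, including phase retrieval. Section~\ref{sec:cryo} treats cryo-EM, and Section~\ref{sec:perm} treats row-wise sorting. The main theorems are proved in Section~\ref{sec:proofs}, and complex representations are discussed in Appendix~\ref{sec:complex}.

\paragraph{Prior work.}
Apart from \cite{BDES}, the closest work is that of Amir, Bendory, Dym and Edidin \cite{ABDE}, on the ambiguity group of the second moment. They show by example that uniqueness does not imply stability. They prove stability for generic subspaces when $K>2M$, for generic sparse and ReLU priors when $K>4M$, and for sparsity in a generic orthonormal basis when $K>4M+2$. They also treat compact manifolds. Their method applies \cite{BDES} to an enlarged prior of up to twice the dimension, which accounts for the factor $4$. We avoid this enlargement.

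For linear priors and quadratic measurements, uniqueness is known to imply stability in finite dimensions; see \cite{NPSY} and its references. For $H=\{\pm1\}^N$ and a random subspace, dimension-free stability at any redundancy above two is known from real frame phase retrieval \cite{BCMN,BW}. Theorem~\ref{thm:tail} extends that phenomenon to general groups and priors. Earlier uniqueness results for the power spectrum \cite{ES,BDES2} are compared with ours in Section~\ref{sec:moment}.

\section{A stable transversality theorem for semi-algebraic sets}

Throughout, $V$ is a real orthogonal representation of dimension $N\ge1$ of a compact Lie group $H$. We identify $H$ with its image in $\OV$, which is a real algebraic set, and write $H^\circ$ for its identity component. Put
\[
k=\max_{x\in V}\dim Hx,\qquad K=N-k.
\]

\paragraph{Generic translates and stability.}
As in \cite{BDES}, a property holds for a \emph{generic} element of a semi-algebraic set if it holds outside a semi-algebraic subset of smaller dimension. A set of negative dimension is empty. We use the distances
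\[
d_H(x,y)=\min_{h\in H}|x-hy|,\qquad d_\pm(x,y)=\min\{|x-y|,|x+y|\}.
\]

\begin{definition}
For $X\subseteq V$ and $x\in X$, let
\[
\lambda(X;x)=\inf_{y\in X,\ y\ne\pm x}\frac{d_H(x,y)}{d_\pm(x,y)},\qquad
\lambda(X)=\inf_{x\in X}\lambda(X;x).
\]
We call $X$ \emph{stable at $x$} if $\lambda(X;x)>0$, and \emph{stable} if $\lambda(X)>0$.
\end{definition}

Stability at $x$ compares $x$ with all points of $X$, not only nearby ones. It implies $Hx\cap X\subseteq\{\pm x\}$, which is transversality in the sense of \cite{BDES}.

\paragraph{Statements of the main results.}
The first theorem allows linear maps from any Euclidean space. It therefore covers overcomplete dictionaries, and last network layers of any width.

\begin{theorem}[Main theorem, linear and affine transformations]\label{thm:linear}
Let $\M$ be a semi-algebraic set of dimension $M$ in a Euclidean space $W$, and let $A\in\Hom(W,V)$ be generic.
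\begin{enumerate}
\item For every $x\in\M$ outside a semi-algebraic set of dimension at most $2M-K$, there is $c>0$ such that
\begin{equation}\label{eq:main}
d_H(Ax,Ay)\ge c\,d_\pm(x,y)\qquad\text{for all }y\in\M.
\end{equation}
In particular, this holds for generic $x$ if $K>M$.
\item If $K>2M$, or if $\M$ is a cone and $K\ge2M$, then \eqref{eq:main} holds for all $x\in\M$ with a single constant $c>0$.
\end{enumerate}
\end{theorem}

Since $d_\pm(Ax,Ay)\le\|A\|d_\pm(x,y)$, part 1 implies that $A\M$ is stable at $Ax$, and part 2 implies that $A\M$ is stable. The case $W=V$ gives generic $\GLV$-translates. For a generic affine map $\theta$, apply the theorem to $\M\times\{1\}\subset W\oplus\R$. Then \eqref{eq:main} reads
\begin{equation}\label{eq:affine}
d_H(\theta x,\theta y)\ge c\min\Big\{|x-y|,\sqrt{4+|x+y|^2}\Big\},
\end{equation}
and the sign ambiguity disappears. Thus Theorem~\ref{thm:linear} contains \cite[Theorem 2.2]{BDES}.

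For orthogonal translates, the threshold depends on a finer property of $H$.

\begin{definition}
A connected component $\Gamma$ of $H$ is \emph{isoclinic} if there is $a_\Gamma\in(-1,1)$ such that $\ip{hz}{z}=a_\Gamma|z|^2$ for all $h\in\Gamma$ and $z\in V$. The group $H$ is \emph{exceptional} if both of the following hold:
\begin{enumerate}
\item some component of $H$ consists of complex structures, that is, of elements with $J^2=-I$;
\item $\dim H>0$ or $N\equiv2\pmod4$.
\end{enumerate}
\end{definition}

An orthogonal map is a complex structure exactly when it is skew. So the components in condition 1 are the isoclinic ones with $a_\Gamma=0$. If the orbits are connected, there is no isoclinic component, because then $z\in\Gamma z$ for every $\Gamma$.

\begin{theorem}[Main theorem, orthogonal transformations]\label{thm:orth}
Let $\M\subseteq V$ be a semi-algebraic set of dimension $M$, and let $U\in\OV$ be generic. Assume that $N\ge5$ or that $H$ has no isoclinic component.
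\begin{enumerate}
\item If $K>M+1$, then $U\M$ is stable at a generic point.
\item If $K>2M+1$, then $U\M$ is stable, except possibly when $K=2M+2$ and $H$ is exceptional.
\item Suppose that $H$ has no isoclinic component, that $M\ge1$, and that $\M$ meets every sphere centered at $0$ in dimension less than $M$. Then $K>M$ suffices in part 1 and $K>2M$ suffices in part 2. If $\M$ is moreover a cone, then $K\ge2M$ suffices in part 2.
\end{enumerate}
Without any assumption on $N$ or $H$, the set $U\M$ is stable at a generic point if $K>M+2$, and stable if $K>2M+2$.
\end{theorem}

The condition on spheres in part 3 holds for all cones and all finite unions of polyhedra of dimension $M\ge1$.

\paragraph{The tightness of the bounds.}
If $H\subseteq\{\pm I\}$, every set is stable. For every other group, even uniqueness fails as soon as the bounds above are violated.

Call $x\in X$ \emph{ambiguous} if $Hx\cap X\not\subseteq\{\pm x\}$. We say that \emph{uniqueness fails} if there is a semi-algebraic set of dimension at most $M$ whose translate has an ambiguous point for every transformation near the identity. We say that \emph{generic uniqueness fails} if, moreover, the ambiguous points have full dimension in each of these translates.

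\begin{theorem}\label{thm:sharp}
Suppose that $H\not\subseteq\{\pm I\}$.
\begin{enumerate}
\item For each of $\GLV$, $\AffV$ and $\OV$, generic uniqueness fails if $K\le M$, and uniqueness fails if $K\le2M$. The examples are unions of two affine subspaces. If $K<2M$, uniqueness fails for a union of two linear subspaces.
\item For $\OV$, generic uniqueness fails if $K\le M+1$, and uniqueness fails if $K\le2M+1$.
\item For $\OV$, uniqueness fails if $K=2M+2$ and $H$ is exceptional.
\end{enumerate}
\end{theorem}

The bound $K>M+2$ is shown to be sharp in \cite{BDES} by an example in $\R^2$. By Theorem~\ref{thm:orth}, no such example exists in dimension five or more.

\paragraph{The size of the stability constant.}
Let $b\ge2$ be an integer. We say that $(\M,H)$ has \emph{complexity at most $b$} if:
\begin{itemize}
\item the orbits of $H$ are separated by invariant polynomials of degree at most $b$;
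\item $\M$ is a union of at most $b^N$ sets, each defined by at most $bN$ polynomial equations and inequalities of degree at most $b$.
\end{itemize}
Every pair has finite complexity.

\begin{theorem}[Main theorem, random rotations]\label{thm:tail}
There is an absolute constant $C$ with the following property. Let $(\M,H)$ have complexity at most $b$, let $\dim\M\le M$, and let $U$ be Haar distributed on $\OV$. For $0<\varepsilon\le1/2$ and any fixed $x\in\M$,
\[
\Pr\big[\lambda(U\M)<\varepsilon\big]\le b^{CN}\varepsilon^{K-2M-2},\qquad
\Pr\big[\lambda(U\M;Ux)<\varepsilon\big]\le b^{CN}\varepsilon^{K-M-2}.
\]
In particular, if $K\ge2M+2+\eta N$ with $\eta>0$, then
\[
\lambda(U\M)\ge b^{-(C+1)/\eta}\qquad\text{with probability at least }1-b^{-N}.
\]
The same holds for $\lambda(U\M;Ux)$ if $K\ge M+2+\eta N$.
\end{theorem}

Invertible affine maps preserve complexity. By conditioning, the theorem therefore holds for any random invertible affine map whose law is invariant under left multiplication by $\OV$, such as a Gaussian matrix.

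\paragraph{The scope of the results.}
Like \cite{BDES}, we treat generic or random translates. Nothing is claimed for one prescribed prior, such as sparsity in the standard basis. We have not optimized $C$; the content of Theorem~\ref{thm:tail} is that the lower bound does not depend on $N$.

\paragraph{Context of the proofs.}
Our dimension counts follow the fiber lemma of \cite{BDES}, which is related to work of Dym and Gortler \cite{DG}. Lemma~\ref{lem:perturb} is an instance of the classical principle that conditioning is governed by the distance to an ill-posed problem \cite{Demmel}. The use of limits of secant directions goes back to Whitney's embedding theorem, and the variables $x\pm y$ are standard in real phase retrieval. Lemma~\ref{lem:cover} is a version of Vitushkin's slicing argument \cite{YC,ZK}. We prove it because we need a constant that is only exponential in the ambient dimension.

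\section{Signal recovery from the second moment}\label{sec:moment}

\subsection{Problem formulation}
Let $V=\bigoplus_\ell V_\ell^{\oplus R_\ell}$ be a representation of a compact group $G$, where the $V_\ell$ are distinct irreducibles of dimension $N_\ell$. A signal is a tuple $X=(X_\ell)$ of $N_\ell\times R_\ell$ matrices. The second moment of $gX$, for Haar distributed $g\in G$, determines the Gram matrices $X_\ell^TX_\ell$ \cite{BE}. These separate the orbits of $H=\prod_\ell\OO(N_\ell)$.

Following \cite{ABDE}, we measure errors through $\Psi(X)=\big((X_\ell^TX_\ell)^{1/2}\big)_\ell$. Derksen's inequality \cite[Theorem 3]{Derksen}, applied to each block, states that in the Frobenius norm
\[
d_H(X,Y)\le\|\Psi(X)-\Psi(Y)\|\le\sqrt2\,d_H(X,Y).
\]
Since $-I\in H$, any two points of a set $\mathcal X\subseteq V$ satisfy
\begin{equation}\label{eq:bilip}
\lambda(\mathcal X)\,d_\pm(X,Y)\le\|\Psi(X)-\Psi(Y)\|\le\sqrt2\,d_\pm(X,Y).
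\end{equation}
So $\Psi$ is bi-Lipschitz, up to sign, on every stable set.

\subsection{Main results for the second moment}

\begin{corollary}\label{cor:moment}
Let $\M\subseteq V$ be semi-algebraic of dimension $M\ge1$. The map $\Psi$ is bi-Lipschitz, up to sign, on:
\begin{enumerate}
\item a generic linear or affine translate of $\M$, if $K>2M$;
\item a generic orthogonal translate of $\M$, if $K>2M+1$, or if $K>2M$ and $\M$ is a finite union of polyhedra;
\item a generic linear or orthogonal translate of $\M$, if $K\ge2M$ and $\M$ is a cone.
\end{enumerate}
\end{corollary}

\begin{proof}
Each component of $H$ contains a tuple of diagonal sign matrices. Such an element has an eigenvalue $\pm1$, so no component is isoclinic. Apply Theorems~\ref{thm:linear} and~\ref{thm:orth}, and \eqref{eq:bilip}.
\end{proof}

\subsection{Applications}

\subsubsection{Sparse and generative priors}
The $M$-sparse vectors in a basis form a cone. They are therefore stable in a generic basis, orthonormal or not, when $K\ge2M$. The image of a ReLU network with latent dimension $M$ and a generic last affine layer is stable when $K>2M$. In both cases the admissible dimension is about twice that of \cite{ABDE}.

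Theorem~\ref{thm:tail} applies with $b$ independent of $N$. Indeed, Gram matrices are quadratic, and an affine subspace is the zero set of one quadratic polynomial. Sparse priors thus have complexity $2$. If a ReLU network has at most $wN$ hidden neurons, with $w$ a positive integer, then its image lies in a union of $2^{wN}$ affine subspaces of dimension at most $M$. For this union we may take $b=2^w$.

\subsubsection{Phase retrieval}
For the power spectrum on $\R^N$ we have $K=\lfloor N/2\rfloor+1$. Consider signals that are $M$-sparse in a generic orthonormal basis. By Theorem~\ref{thm:orth}, recovery from the Fourier magnitudes is stable at a generic signal if $N\ge2M$, and uniformly stable if $N\ge4M-2$.

Previously, uniqueness was known for $N\ge2M+2$ and $N\ge4M+2$, respectively \cite{BDES2}, and stability for $N\ge8M+4$ \cite{ABDE}. Our bounds equal those that Edidin and Suresh \cite{ES} obtained for uniqueness alone in a generic basis that need not be orthonormal.

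\section{Cryo-EM}\label{sec:cryo}

\subsection{The second moment of cryo-EM}
We use the model of \cite[Section 4]{BDES}, with uniformly distributed rotations, bandlimit $L$, and $R\ge2L+1$ radial samples. Here $V=\bigoplus_{\ell=0}^L\R^{(2\ell+1)\times R}$, and the second moment of the images determines the Gram matrices of the blocks \cite{Kam,BE}. We have $N=R(L+1)^2$ and $k=L(L+1)(4L+5)/6$. Hence
\[
\frac kN\le\frac{4L^2+5L}{12L^2+18L+6}<\frac13,\qquad\text{so}\qquad K>\frac{2N}3.
\]

\subsection{Main result for cryo-EM}

\begin{corollary}
Consider the structures that are $M$-sparse in an orthonormal basis of $V$.
\begin{enumerate}
\item If the basis is generic and $M\le N/3$, then $\Psi$ is bi-Lipschitz, up to sign, on these structures.
\item Let $\eta>0$, $N\ge2/\eta$ and $M\le(1/3-\eta)N$. If the basis is Haar distributed, then with probability at least $1-2^{-N}$ all such structures $X,Y$ satisfy
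\[
2^{-(C+1)/\eta}\,d_\pm(X,Y)\le\|\Psi(X)-\Psi(Y)\|\le\sqrt2\,d_\pm(X,Y).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part 1 follows from Corollary~\ref{cor:moment}. In part 2 we have $K-2M-2>2\eta N-2\ge\eta N$, so Theorem~\ref{thm:tail} applies with $b=2$.
\end{proof}

Thus an error in $\Psi$ is amplified by a factor that depends on neither the bandlimit nor the number of radial samples.

\section{Permutation invariant separators}\label{sec:perm}
Let $H=(S_n)^d$ permute the entries of each row of a $d\times n$ matrix independently, so that $K=nd$. By the rearrangement inequality, $d_H(X,Y)$ is the Frobenius distance between the matrices obtained by sorting the rows of $X$ and $Y$. Let $\M$ be a bounded semi-algebraic set of dimension less than $nd/2$. By \eqref{eq:affine}, row-wise sorting is bi-Lipschitz on a generic affine translate of $\M$. Injectivity under this dimension bound was shown in \cite[Section 5]{BDES}.

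\section{Proofs of the main theorems}\label{sec:proofs}

We use three standard facts on semi-algebraic sets \cite[Sections 2.8, 2.9 and 9.3]{BCR}.
\begin{itemize}
\item[(F1)] Let $f\colon X\to Y$ be semi-algebraic. If all fibers have dimension at most $e$, then $\dim X\le\dim Y+e$. For $e\ge0$, the points of $Y$ whose fiber has dimension at least $e$ form a semi-algebraic set of dimension at most $\dim X-e$.
\item[(F2)] If $X\ne\emptyset$, then $\dim(\overline X\setminus X)<\dim X$. Consequently $\dim\overline X=\dim X$, and a semi-algebraic subset of $X$ of full dimension has nonempty interior in $X$.
\item[(F3)] Every semi-algebraic set is a finite disjoint union of connected semi-algebraic analytic submanifolds.
\end{itemize}
A \emph{set of pairs} means a semi-algebraic set $\Pi$ of pairs $(x,y)$ with $x\ne\pm y$. The main examples are
\[
\Pi_\M=\{(x,y)\in\M\times\M: x\ne\pm y\},\qquad \Pi_x=\Pi_\M\cap(\{x\}\times\M).
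\]
Their dimensions are at most $2M$ and $M$.

\subsection{The perturbation lemma}
For a set of pairs $\Pi$ in $W$, let
\[
\B(\Pi)=\{A\in\Hom(W,V): Ax\in HAy\text{ for some }(x,y)\in\Pi\}.
\]
If a map nearly sends a pair into one orbit, then a nearby map does so exactly.

\begin{lemma}[The perturbation lemma]\label{lem:perturb}
For every $A\in\Hom(W,V)$ and $(x,y)\in\Pi$,
\[
d_H(Ax,Ay)\ge\dist\big(A,\B(\Pi)\big)\,d_\pm(x,y),
\]
where $\dist$ is taken in the Frobenius norm.
\end{lemma}

\begin{proof}
Choose $h\in H$ with $|Ax-hAy|=d_H(Ax,Ay)$. Define $T\colon\Hom(W,V)\to V$ by $T(E)=Ex-hEy$. Its adjoint is $T^*v=vx^T-h^Tvy^T$. For a unit vector $v$,
\[
\|T^*v\|^2=|x|^2+|y|^2-2\ip xy\ip{v}{h^Tv}\ge|x|^2+|y|^2-2|\ip xy|=d_\pm(x,y)^2.
\]
So $T$ has a right inverse of norm at most $1/d_\pm(x,y)$. Hence there is $E$ with $T(E)=-T(A)$ and $\|E\|\le d_H(Ax,Ay)/d_\pm(x,y)$. Since $T(A+E)=0$, we have $A+E\in\B(\Pi)$.
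\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}
Let $D=\dim\Hom(W,V)$. For fixed $x\ne\pm y$, the condition $Ax\in HAy$ has codimension at least $K$. Indeed, if $x,y$ are independent, then $A\mapsto(Ax,Ay)$ is a linear surjection onto $V\times V$, and $\{(z,z'):z\in Hz'\}$ has dimension at most $N+k=2N-K$. Otherwise $x=\alpha v$ and $y=\beta v$ with $v\ne0$ and $|\alpha|\ne|\beta|$. Then $|Ax|=|Ay|$ forces $Av=0$, which has codimension $N\ge K$. By (F1) and (F2),
\begin{equation}\label{eq:bad}
\dim\overline{\B(\Pi)}\le D-K+\dim\Pi.
\end{equation}

If $K>2M$, a generic $A$ therefore has positive distance from $\B(\Pi_\M)$, and Lemma~\ref{lem:perturb} gives part 2. If $\M$ is a cone, then $\B(\Pi_\M)$ is unchanged when we keep only the pairs with $|x|^2+|y|^2=1$. These form a set of dimension at most $2M-1$, so $K\ge2M$ suffices.

For part 1, let $\mathcal I$ be the semi-algebraic set of $(x,A)\in\M\times\Hom(W,V)$ for which \eqref{eq:main} fails for every $c>0$. By Lemma~\ref{lem:perturb}, its fiber over $x$ lies in $\overline{\B(\Pi_x)}$. So \eqref{eq:bad} gives $\dim\mathcal I\le D+2M-K$. By (F1), the fiber of $\mathcal I$ over a generic $A$ has dimension at most $2M-K$. \qed

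\subsection{Proof of Theorem~\ref{thm:orth}}\label{sec:orthproof}
A rotation cannot put two vectors of slightly different lengths into one orbit, so the perturbation argument is not available. We compactify the space of pairs instead. Each hypothesis of the theorem implies $N\ge K\ge2$.

\paragraph{Limits of pairs.}
Let $S$ be the unit sphere of $V$. Let $\St\subset S\times S$ be the manifold of orthonormal pairs. It has dimension $2N-3$, and $\OV$ acts on it transitively. For $x\ne\pm y$, define
\[
\sigma(x,y)=\left(\frac{x+y}{|x+y|},\ \frac{x-y}{|x-y|},\ \frac{2\ip xy}{|x|^2+|y|^2}\right)\in S\times S\times(-1,1).
\]
The map $\sigma$ is unchanged when the pair is multiplied by a positive scalar. It is $\OV$-equivariant, with the trivial action on the last coordinate. Its first two coordinates are orthogonal exactly when $|x|=|y|$.

For a component $\Gamma$ of $H$, put
\[
R_\Gamma=\{(hz,z):h\in\Gamma,\ z\in S\},\qquad
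Z_\Gamma=\{\sigma(x,y):(x,y)\in R_\Gamma,\ x\ne\pm y\}.
\]
Both sets have dimension at most $N-1+k$, and $Z_\Gamma\subset\St\times(-1,1)$.

\begin{lemma}\label{lem:near}
Let $x\ne\pm y$ and $d_H(x,y)\le\varepsilon d_\pm(x,y)$, where $\varepsilon\le1/2$. Then some point of some $Z_\Gamma$ differs from $\sigma(x,y)$ by at most $2\varepsilon$ in each of the first two coordinates, and by at most $3\varepsilon$ in the third.
\end{lemma}

\begin{proof}
Choose $h$ with $|x-hy|=d_H(x,y)$. For either sign, $hy\pm y$ differs from $x\pm y$ by at most $\varepsilon|x\pm y|$. So it is nonzero, and the two normalized vectors differ by at most $2\varepsilon$. The third coordinate of $\sigma(x,y)$ equals $\tanh\log(|x+y|/|x-y|)$. It therefore changes by at most $\log\frac{1+\varepsilon}{1-\varepsilon}\le3\varepsilon$. The required point is $\sigma(hy,y)$.
\end{proof}

For a set of pairs $\Pi$ in $V$, let
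\[
P(\Pi)=\overline{\sigma(\Pi)}\cap\big(\St\times[-1,1]\big),
\]
and let $P_a(\Pi)$ be its part with last coordinate $a$. Let $\Pi^=$ consist of the pairs in $\Pi$ with $|x|=|y|$. Let $\Pi^a$ consist of the pairs in $\Pi^=$ with $\ip xy=a|x|^2$. By (F2),
\begin{align}
\dim P(\Pi)&\le\max\{\dim\sigma(\Pi^=),\ \dim\sigma(\Pi)-1\}\le\dim\Pi,\label{eq:P}\\
\dim P_a(\Pi)&\le\max\{\dim\Pi^a,\ \dim\Pi-1\}.\label{eq:Pa}
\end{align}

Say that $\Pi$ \emph{avoids} $\Gamma$ if $UP(\Pi)\cap\overline{Z_\Gamma}=\emptyset$ for generic $U\in\OV$. If $\Pi$ avoids each of the finitely many components of $H$, then for generic $U$,
\begin{equation}\label{eq:goal}
\inf_{(x,y)\in\Pi}\frac{d_H(Ux,Uy)}{d_\pm(x,y)}>0.
\end{equation}
Indeed, suppose that the ratio tends to zero along $(x_n,y_n)$. Passing to a subsequence, $\sigma(x_n,y_n)$ converges to some $\zeta\in S\times S\times[-1,1]$. By Lemma~\ref{lem:near}, $U\zeta\in\overline{Z_\Gamma}$ for some $\Gamma$. In particular $\zeta\in P(\Pi)$, so $UP(\Pi)$ meets $\overline{Z_\Gamma}$.

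\begin{lemma}\label{lem:avoid}
The set $\Pi$ avoids $\Gamma$ in each of the following cases:
\begin{enumerate}
\item $\Gamma$ is not isoclinic and $\dim P(\Pi)<K-1$;
\item $\Gamma$ is isoclinic and $\dim P_{a_\Gamma}(\Pi)<K-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be non-isoclinic and let $a\in(-1,1)$. We claim that the subset of $R_\Gamma$ where $\ip{hz}{z}=a$ has dimension at most $N+k-2$. Otherwise it has nonempty interior in $R_\Gamma$, by (F2). The analytic function $\ip{hz}{z}$ then equals $a$ on a nonempty open subset of the connected manifold $\Gamma\times S$, and hence everywhere. This would make $\Gamma$ isoclinic.

Also $\dim(\overline{Z_\Gamma}\setminus Z_\Gamma)\le N+k-2$. So every fiber of $\overline{Z_\Gamma}$ over $[-1,1]$ has codimension at least $(2N-3)-(N+k-2)=K-1$ in $\St$. For $s\in\St$, the map $U\mapsto Us$ is a fiber bundle $\OV\to\St$. Hence, for each $\zeta\in P(\Pi)$, the condition $U\zeta\in\overline{Z_\Gamma}$ has codimension at least $K-1$ in $\OV$. Case 1 follows from (F1).

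If $\Gamma$ is isoclinic, then $Z_\Gamma$ is a compact subset of $\St\times\{a_\Gamma\}$ of codimension at least $K-2$. The same count, applied to $P_{a_\Gamma}(\Pi)$, gives case 2.
\end{proof}

\paragraph{Isoclinic components.}
The next two lemmas show that the weaker bound in case 2 can matter only for very special groups and priors.

\begin{lemma}\label{lem:iso}
Let $\Gamma$ be isoclinic. If $a_\Gamma\ne0$, then $H$ is finite. In every case, $K\ge3N/4$.
\end{lemma}

\begin{proof}
If $H$ is finite, then $K=N$. Assume that $H^\circ$ is nontrivial, and fix $J\in\Gamma$. For $g\in H^\circ$ we have $\ip{Jgz}{z}=a_\Gamma|z|^2$. Choose $z\ne0$ orthogonal to the vectors fixed by $H^\circ$. The average of $gz$ over $H^\circ$ is zero, so $a_\Gamma=0$.

Thus $(Jg)^2=-I$ for all $g\in H^\circ$, which gives $JgJ^{-1}=g^{-1}$. Inversion is therefore an automorphism of $H^\circ$, so $H^\circ$ is a torus. A real irreducible representation of a torus is isomorphic to its composition with inversion. Hence $J$ preserves each $H^\circ$-isotypic component of $V$.

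A nontrivial isotypic component has even dimension. It cannot be a plane, since there $J$ would be a rotation, and would commute with the rotations $g$ instead of inverting them. So there are at most $N/4$ nontrivial components. The torus acts on each through a circle, and hence $k\le\dim H^\circ\le N/4$.
\end{proof}

Write $\M=\bigcup_i\M_i$ as in (F3). Call $(\M_i,\M_j)$ \emph{$a$-rigid} if both manifolds have dimension $M$ and the equations
\[
|x|^2=|y|^2,\qquad \ip xy=a|x|^2
\]
hold on all of $\M_i\times\M_j$. If the pair is not $a$-rigid, then by analyticity these equations define a subset of $\M_i\times\M_j$ of dimension less than $2M$.

\begin{lemma}\label{lem:rigid}
Let $M\ge1$ and let $(\M_i,\M_j)$ be $a$-rigid. Then both affine hulls have dimension at least $M+1$, and $N\ge2M+2$. If $a\ne0$, then $N\ge2M+3$.
\end{lemma}

\begin{proof}
Both manifolds lie on one sphere, of radius $r>0$. A sphere contains no segment, so neither manifold is open in its affine hull. This proves the first claim. Since $\ip xy=ar^2$ is constant, differences of points of $\M_i$ are orthogonal to $\M_j$. Thus $N\ge M+1+\dim\Span\M_j\ge2M+2$. If $a\ne0$, the affine hull of $\M_j$ misses the origin, so $\dim\Span\M_j\ge M+2$.
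\end{proof}

\paragraph{Stability at all points.}
It suffices to show that each $\Pi=\Pi_\M\cap(\M_i\times\M_j)$ avoids each $\Gamma$. By \eqref{eq:P} and Lemma~\ref{lem:avoid}, this holds if $K>2M+2$. It also holds if $K>2M+1$ and $\Gamma$ is not isoclinic.

In the remaining case of part 2, $K=2M+2$, the component $\Gamma$ is isoclinic, $N\ge5$, and $H$ is not exceptional. Lemma~\ref{lem:iso} gives $K>3$, so $M\ge1$. If $(\M_i,\M_j)$ is not $a_\Gamma$-rigid, then \eqref{eq:Pa} gives $\dim P_{a_\Gamma}(\Pi)<2M=K-2$, and Lemma~\ref{lem:avoid} applies.

Suppose that the pair is $a_\Gamma$-rigid. If $a_\Gamma\ne0$, then $H$ is finite and $N=K=2M+2$, contrary to Lemma~\ref{lem:rigid}. So $\Gamma$ consists of complex structures. Since $H$ is not exceptional, it is finite, $\Gamma=\{J\}$, and $N=2M+2$ is divisible by four. By Lemma~\ref{lem:rigid}, the space $\Lambda=\Span\M_i$ has the even dimension $M+1$, and $\Span\M_j=\Lambda^\perp$. Therefore $P(\Pi)$ lies in the compact set $\sigma\big((S\cap\Lambda)\times(S\cap\Lambda^\perp)\big)$.

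The map $\sigma$ is injective on orthonormal pairs. So if $UP(\Pi)$ meets $\overline{Z_\Gamma}=Z_\Gamma$, then $Ux=JUy$ for some unit vectors $x\in\Lambda$ and $y\in\Lambda^\perp$. Then $JUx=-Uy$ is orthogonal to $U\Lambda$, so the skew form $(v,w)\mapsto\ip{JUv}{Uw}$ on $\Lambda$ is degenerate. The determinant of this form is a polynomial in $U$, and it is nonzero whenever $U\Lambda$ is $J$-invariant. Such $U$ exist in both components of $\OV$, because $\dim\Lambda$ is even. So the determinant is generically nonzero, and $\Pi$ avoids $\Gamma$. This proves part 2.

\paragraph{Stability at a generic point.}
It suffices to show that $\Pi_x$ avoids each $\Gamma$ for generic $x\in\M$. Indeed, by \eqref{eq:goal} and (F1), the semi-algebraic set $\{(x,U):\lambda(U\M;Ux)=0\}$ then has dimension less than $M+\dim\OV$. So its fiber over a generic $U$ has dimension less than $M$.

Since $\dim P(\Pi_x)\le M$, Lemma~\ref{lem:avoid} applies if $K>M+2$. It also applies if $K>M+1$ and $\Gamma$ is not isoclinic. In the remaining case of part 1, $K=M+2$, the component $\Gamma$ is isoclinic, and $N\ge5$. Again $M\ge1$. An $a_\Gamma$-rigid pair would give $K\le N/2+1<3N/4$ by Lemma~\ref{lem:rigid}, contrary to Lemma~\ref{lem:iso}. Hence $\dim\Pi_\M^{a_\Gamma}<2M$, and $\dim\Pi_x^{a_\Gamma}<M$ for generic $x$. By \eqref{eq:Pa}, $\dim P_{a_\Gamma}(\Pi_x)<M=K-2$, and Lemma~\ref{lem:avoid} applies. This proves part 1. The cases $K>M+2$ and $K>2M+2$ used no assumption on $N$ or $H$, so the last sentence of the theorem is proved as well.

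\paragraph{Priors that meet spheres in lower dimension.}
Under the hypotheses of part 3, we have $\dim\Pi_x^=\le M-1$ for all $x$, and hence $\dim\Pi_\M^=\le2M-1$. By \eqref{eq:P},
\[
\dim P(\Pi_x)\le M-1,\qquad\dim P(\Pi_\M)\le2M-1.
\]
If $\M$ is a cone, then every nonempty fiber of $\sigma$ on $\Pi_\M$ or $\Pi_\M^=$ contains a ray. The second bound then improves to $2M-2$. Part 3 now follows from case 1 of Lemma~\ref{lem:avoid}. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Fix $h\in H\setminus\{\pm I\}$. The vectors with a $k$-dimensional orbit form a dense open cone. So we can choose such a unit vector $u$ with $hu\ne\pm u$. Let $\tau\subseteq u^\perp$ be the tangent space of $Hu$ at $u$.

\paragraph{Part 1.}
Take subspaces with $\tau+E_1+E_2=V$. Put $D_i=u+E_i$ and $\M=D_1\cup hD_2$. Consider
\[
\Phi_\theta\colon H\times D_1\times hD_2\to V,\qquad\Phi_\theta(g,x,y)=\theta x-g\theta y.
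\]
For $\theta=I$, this map vanishes at $(h^{-1},u,hu)$, and its derivative there has image $\tau+E_1+E_2=V$. By the implicit function theorem, $\Phi_\theta$ has a nearby zero for every $\theta$ near $I$. At this zero $\theta x\ne\pm\theta y$, so $\theta x$ is ambiguous.

If $K\le2M$, choose $E_1\oplus E_2=\tau^\perp$ with $\dim E_i\le M$. If $K<2M$, split $\tau^\perp\cap u^\perp$ into two spaces of dimension at most $M-1$ and add $\R u$ to each; then the $D_i$ are linear. If $K\le M$, take $E_1=E_2=\tau^\perp$. The derivative in $(g,y)$ alone is then onto, so $\theta x$ is ambiguous for every $x\in D_1$ near $u$.

\paragraph{Part 2.}
Let $\nu=\tau^\perp\cap u^\perp$, which has dimension $K-1$. Take subspaces with $E_1+E_2=\nu$, and put $D_i=S\cap(\R u+E_i)$, so that $\dim D_i=\dim E_i$. Repeat the argument with $\theta\in\OV$ and the map $\pr_{u^\perp}\circ\Phi_\theta$, whose derivative is onto $u^\perp$. Two unit vectors near $u$ with the same projection to $u^\perp$ are equal, so we again obtain zeros of $\Phi_\theta$. If $K\le2M+1$, choose $E_1\oplus E_2=\nu$ with $\dim E_i\le M$. If $K\le M+1$, choose $E_1=E_2=\nu$.

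\paragraph{Part 3.}
Let $\Gamma=JH^\circ$ consist of complex structures. For $g,g'\in H^\circ$, the element $g'^{-1}Jg\in\Gamma$ is skew, so $\ip{Jgu}{g'u}=0$. The space $F=\R u\oplus\tau$ lies in $\Span(H^\circ u)$, and hence $F\perp JF$. The space $Q=(F\oplus JF)^\perp$ is $J$-invariant, of dimension $N-2k-2=2M-k$.

Choose orthogonal decompositions $\tau=\tau_1\oplus\tau_2$ and $Q=Q_1\oplus Q_2$ with $JQ_i=Q_i$ and $\dim\tau_i+\dim Q_i=M$. If $k\ge1$, this is possible because $\dim\tau_1+\dim Q_1$ can take every value from $0$ to $2M$. If $k=0$, it is possible because $N=2M+2\equiv2\pmod4$ makes $M$ even. The spaces
\[
\Lambda_1=\R u\oplus J\tau_1\oplus Q_1,\qquad\Lambda_2=\R Ju\oplus\tau_2\oplus Q_2
\]
are orthogonal, and $\M=S\cap(\Lambda_1\cup\Lambda_2)$ has dimension $M$.

Let $T=\{u,Ju\}^\perp=\tau\oplus J\tau\oplus Q$, and consider
\[
H^\circ\times(S\cap\Lambda_1)\times(S\cap\Lambda_2)\to T,\qquad(g,x,y)\mapsto\pr_T(JgUx-Uy).
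\]
For $U=I$, this map vanishes at $(I,u,Ju)$. Its derivative there has image $J\tau+(\tau_1+Q_1)+(\tau_2+Q_2)=T$. So it has a nearby zero for every $U$ near $I$. At that zero, the vector $r=JgUx-Uy$ lies in $\Span(u,Ju)$. It is orthogonal to $Ux$, because $Jg$ is skew and $x\perp y$. It is orthogonal to $JgUx+Uy$, because $|x|=|y|$. These two vectors are close to $u$ and $2Ju$, so $r=0$. Hence $Ux$ is ambiguous. \qed

\subsection{Proof of Theorem~\ref{thm:tail}}

\begin{lemma}\label{lem:cover}
Let $X$ be a semi-algebraic subset of the ball of radius $2$ about $0$ in $\R^n$, with $\dim X\le m$. Suppose that $X$ meets each affine subspace of $\R^n$ in at most $\beta$ connected components. Then, for $0<\varepsilon\le1$, the set $X$ is a union of at most $\beta\,100^n\varepsilon^{-m}$ sets of diameter at most $\varepsilon$.
\end{lemma}

\begin{proof}
Use a grid of closed cubes of side $\delta=\varepsilon/\sqrt n$. A \emph{flat} of codimension $j$ is obtained by setting $j$ coordinates equal to grid values. If $j>m$, the projection of $X$ to any $j$ coordinates has measure zero. After shifting the grid, we may therefore assume that $X$ meets no flat of codimension greater than $m$.

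For each cube that meets $X$, choose a face $f$ of least dimension that meets $X$; it may be the cube itself. Then $X$ misses the relative boundary of $f$. So $X\cap f$ is open and closed in the intersection of $X$ with the flat spanned by $f$, and it contains a component of that intersection. Distinct faces have disjoint relative interiors, so each flat is spanned by at most $\beta$ chosen faces. Each face belongs to at most $2^n$ cubes.

It remains to count the flats that meet $X$. There are at most $2^n$ choices of the set of fixed coordinates, and the empty set gives one flat. For a set of size $1\le j\le m$, we count the grid points in the ball of radius $2$ in $\R^j$. The cubes of side $\delta$ centered at these points lie in the ball of radius $3$. The unit ball of $\R^j$ has volume at most $(2\pi e/j)^{j/2}$, and $(n/j)^j\le e^n$. So the number of points is at most
\[
\left(\frac{2\pi e}j\right)^{j/2}\left(\frac{3\sqrt n}\varepsilon\right)^j\le13^ne^{n/2}\varepsilon^{-m}\le22^n\varepsilon^{-m}.
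\]
In total, at most $\beta\,88^n\varepsilon^{-m}$ cubes meet $X$.
\end{proof}

Take either $\Pi=\Pi_\M$ and $m=2M$, or $\Pi=\Pi_x$ and $m=M$. We may assume $K>m+2$, since otherwise the asserted bound is at least one. In particular $N\ge3$. Let $X\subseteq S\times S$ and $Y\subseteq\St$ be the projections of $\sigma(\Pi)$ and $\bigcup_\Gamma Z_\Gamma$ to the first two coordinates. Then $\dim X\le m$ and $\dim Y\le N+k-1$.

\paragraph{Covering $X$ and $Y$.}
By \cite{BPR}, the realizations of all sign conditions of $s$ polynomials of degree at most $\Delta$ on $\R^n$ have, in total, at most
\begin{equation}\label{eq:BPR}
\sum_{j=0}^n\binom sj4^j\Delta(2\Delta-1)^{n-1}\le\left(\frac{8e\Delta(s+n)}n\right)^n
\end{equation}
connected components. Introduce variables $r_+,r_->0$ with $r_\pm^2|x\pm y|^2=1$. The first two coordinates of $\sigma$ become the polynomial map $(r_+(x+y),r_-(x-y))$ in $n=2N+2$ variables. The condition that this point lie in a given affine subspace is one equation of degree at most $4$, namely a sum of squares.

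For $X$, restrict $x$ and $y$ to two of the at most $b^N$ pieces of $\M$. In the case of $\Pi_x$, also fix $x$ by one quadratic equation. For $Y$, impose instead the equation $\sum_i(f_i(x)-f_i(y))^2=0$, where the $f_i$ form a basis of the invariants of degree at most $b$. In each case we may take $s=2bN+6$ and $\Delta=2b$, so \eqref{eq:BPR} is at most $(32eb^2)^n$.

Taking a continuous image does not increase the number of components. So Lemma~\ref{lem:cover} applies to $X,Y\subset\R^{2N}$ with $\beta=b^{2N}(32eb^2)^{2N+2}$. Hence there is an absolute constant $C_1$ such that
\begin{itemize}
\item $X$ is a union of at most $b^{C_1N}\varepsilon^{-m}$ sets $X_i$ of diameter at most $\varepsilon$;
\item $Y$ is a union of at most $b^{C_1N}\varepsilon^{-(N+k-1)}$ nonempty sets $Y_j$ of diameter at most $\varepsilon$.
\end{itemize}

\paragraph{The union bound.}
Choose $t_j\in Y_j$. For each $X_i$ that has a point within $3\varepsilon$ of $\St$, choose $s_i\in\St$ within $4\varepsilon$ of all points of $X_i$. These choices do not depend on $U$.

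Suppose that the infimum in \eqref{eq:goal} is less than $\varepsilon$. By Lemma~\ref{lem:near}, there is $\xi\in X$ such that $U\xi$ is within $3\varepsilon$ of $Y$. Since $\St$ is invariant, $\xi$ is within $3\varepsilon$ of $\St$. It follows that $|Us_i-t_j|\le8\varepsilon$ for some $i$ and $j$.

A ball of radius $r$, with any center, contains at most the fraction $(2r)^{d}$ of a unit sphere of dimension $d\ge1$. Indeed, if the intersection is nonempty, it lies in a ball of radius $2r$ centered on the sphere, and surface area is monotone under inclusion of convex bodies. Now write $s_i=(p,q)$. The vector $Up$ is uniform on $S$. Given $Up$, the vector $Uq$ is uniform on a unit sphere of dimension $N-2$. Therefore
\[
\Pr\big[|Us_i-t_j|\le8\varepsilon\big]\le(16\varepsilon)^{2N-3}.
\]
Summing over $i$ and $j$ bounds the probability in question by
\[
b^{2C_1N}16^{2N}\varepsilon^{(2N-3)-(N+k-1)-m}\le b^{CN}\varepsilon^{K-m-2},\qquad C=2C_1+8.
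\]
The last assertions of the theorem follow by taking $\varepsilon=b^{-(C+1)/\eta}$. \qed

\begin{thebibliography}{99}

\bibitem{ABDE} T. Amir, T. Bendory, N. Dym and D. Edidin, The stability of generalized phase retrieval problem over compact groups, arXiv:2505.04190.

\bibitem{BW} R. Balan and Y. Wang, Invertibility and robustness of phaseless reconstruction, \emph{Appl. Comput. Harmon. Anal.} 38 (2015).

\bibitem{BCMN} A. S. Bandeira, J. Cahill, D. G. Mixon and A. A. Nelson, Saving phase: injectivity and stability for phase retrieval, \emph{Appl. Comput. Harmon. Anal.} 37 (2014), 106--125.

\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, On the Betti numbers of sign conditions, \emph{Proc. Amer. Math. Soc.} 133 (2005), 965--974.

\bibitem{BDES} T. Bendory, N. Dym, D. Edidin and A. Suresh, A transversality theorem for semi-algebraic sets with application to signal recovery from the second moment and cryo-EM, arXiv:2405.04354.

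\bibitem{BDES2} T. Bendory, N. Dym, D. Edidin and A. Suresh, Phase retrieval with semi-algebraic and ReLU neural network priors, arXiv:2311.08833.

\bibitem{BE} T. Bendory and D. Edidin, The sample complexity of sparse multireference alignment and single-particle cryo-electron microscopy, \emph{SIAM J. Math. Data Sci.} 6 (2024), 254--282.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Demmel} J. W. Demmel, On condition numbers and the distance to the nearest ill-posed problem, \emph{Numer. Math.} 51 (1987).

\bibitem{Derksen} H. Derksen, Bi-Lipschitz quotient embedding for Euclidean group actions on data, arXiv:2409.06829.

\bibitem{DG} N. Dym and S. J. Gortler, Low-dimensional invariant embeddings for universal geometric learning, \emph{Found. Comput. Math.} 25 (2025).

\bibitem{ES} D. Edidin and A. Suresh, The generic crystallographic phase retrieval problem, arXiv:2307.06835.

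\bibitem{Kam} Z. Kam, The reconstruction of structure from electron micrographs of randomly oriented particles, \emph{J. Theoret. Biol.} 82 (1980), 15--39.

\bibitem{NPSY} D. Needell, Y. Plan, T. Szczepanski and \"O. Y{\i}lmaz, Stable phase retrieval from operator measurements, arXiv:2611.27085.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem{ZK} Y. Zhang and J. Kileel, Covering number of real algebraic varieties and beyond: improved bounds and applications, arXiv:2311.05116.

\end{thebibliography}

\appendix

\section{Stable transversality for complex representations}\label{sec:complex}

Let $V$ be a unitary representation of $H$, and let $W$ be a Hermitian space. All dimensions are real, and $K=\dim_\R V-k$. Put $d_{S^1}(x,y)=\min_{|\omega|=1}|x-\omega y|$.

\begin{theorem}
Theorem~\ref{thm:linear} holds for a generic complex-linear map $A\colon W\to V$, with $d_{S^1}$ in place of $d_\pm$.
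\end{theorem}

\begin{proof}
Use the pairs with $y\notin S^1x$. In Lemma~\ref{lem:perturb}, the adjoint becomes $T^*v=vx^*-h^*vy^*$. For a unit vector $v$,
\[
\|T^*v\|^2\ge|x|^2+|y|^2-2|\ip xy|=d_{S^1}(x,y)^2,
\]
so the lemma holds with $d_{S^1}$. If $x,y$ are independent over $\mathbb C$, then $A\mapsto(Ax,Ay)$ is onto $V\times V$. If they are dependent, they are multiples of some $v\ne0$ and have different norms, so $Ax\in HAy$ forces $Av=0$. Thus \eqref{eq:bad} holds, and the rest of the proof is unchanged.
\end{proof}

\end{document}
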